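\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\numberwithin{equation}{section}

\title[Reconstruction without normalisers]{Reconstruction of graded groupoids
without normalisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara, Bosa, Hazrat and Sims proved that a graded ample Hausdorff groupoid whose
neutral component is topologically principal is determined by its Steinberg
algebra over an integral domain, viewed as a graded ring with a distinguished
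diagonal. We give a short proof directly from the definitions. It rests on the
observation that, for homogeneous elements $f$ and $h$ of equal degree, the
support of $f$ lies in that of $h$ exactly when $phq = 0$ implies $pfq = 0$ for
all diagonal idempotents $p$ and $q$. No normalisers, inverse semigroups or
groupoids of germs are needed.
\end{abstract}

\maketitle

\section{Introduction}

Steinberg algebras \cite{Ste10, CFST14} are the ring-theoretic counterparts of
the $C^*$-algebras of ample groupoids, and they include all Leavitt path
algebras. A basic question about them is how much of the groupoid they remember.
For $C^*$-algebras, the work of Kumjian \cite{Kumjian} and Renault
\cite{Ren2008} shows that a topologically principal groupoid is determined by
its algebra together with the diagonal subalgebra. Ara, Bosa, Hazrat and Sims
\cite[Theorem~3.1]{ABHS} proved a graded, purely ring-theoretic version: over an
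integral domain, a diagonal-preserving graded ring isomorphism of Steinberg
algebras forces the graded groupoids to be isomorphic, provided that their
neutral components are topologically principal. The purpose of this note is to
give a simpler proof of that theorem.

The proof in \cite{ABHS} has three stages. The first shows that each homogeneous
normaliser of the diagonal is supported on a local bisection. The second
identifies a quotient of the inverse semigroup of these normalisers with the
inverse semigroup of homogeneous compact open local bisections. The third
recovers the groupoid as a groupoid of germs, by a result of Exel \cite{Exel}.
Carlsen and Rout \cite{CR} weakened the hypothesis on the isotropy. Steinberg
\cite{Ste19} weakened it further and streamlined the argument, while keeping the
three stages. Bice and Clark \cite{BC} use ultrafilters of normalisers in place
of germs, and normalisers also underlie the twisted versions of the theorem
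\cite{Twisted, CNV}. Bice, Jones and Kudryavtseva \cite{BJK} replace the
normalisers by a semigroup that is supplied as part of the data.

Our approach omits all three stages. We show in Lemma~\ref{lem:support} that
inclusion between the supports of \emph{arbitrary} homogeneous elements of the
same degree can be tested by multiplying on both sides by diagonal idempotents.
So a diagonal-preserving graded isomorphism preserves inclusion of supports, and
compactness turns it into a homeomorphism between the two groupoids. This
homeomorphism is multiplicative because the support of a convolution lies in the
product of the supports. We never have to recognise, in ring-theoretic terms,
which elements are supported on local bisections, and we never construct an
auxiliary groupoid.

The closest earlier argument that we know is Cordeiro's \cite{Cordeiro}. He too
obtains a homeomorphism of groupoids from relations between supports, in the
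tradition of the Banach--Stone theorem, and the second half of our proof follows
that pattern. But for Steinberg algebras he first passes to normalisers, and
needs to know that they are supported on local bisections;
Lemma~\ref{lem:support} is what removes this step. The idea behind the lemma
comes from operator theory. Locating a support by means of vanishing corners
goes back to Arveson \cite{Arveson} (see also \cite{EKS}). The link between
diagonal bimodules and subsets of a groupoid is the subject of Muhly and Solel's
spectral theorem for bimodules \cite{MS}, which has versions for Cuntz and
higher-rank graph algebras \cite{HP, Hop}. Our compactness argument is the usual
one from Stone duality \cite{Stone}. These sources supply ideas only: the proof
of the theorem uses none of their results.

\section{Preliminaries}\label{sec:prelims}

\subsection{Groupoids}

Let $\G$ be a topological groupoid, with unit space $\G^{(0)}$, range and source
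maps $r$ and $s$, and set of composable pairs
$\G^{(2)} = \{(\alpha,\beta) : s(\alpha) = r(\beta)\}$. We write
$(r,s) : \G \to \G^{(0)} \times \G^{(0)}$ for the map
$\gamma \mapsto (r(\gamma), s(\gamma))$. For $K, L \subseteq \G$, the set of all
defined products $\alpha\beta$ with $\alpha \in K$ and $\beta \in L$ is denoted
$KL$. A \emph{local bisection} is an open set on which $r$ and $s$ are
injective.

All our groupoids are Hausdorff and \emph{ample}: $r$ and $s$ are local
homeomorphisms, and the compact open local bisections form a basis for the
topology. In particular $s$ is an open map, $\G^{(0)}$ is clopen in $\G$, and
$\G^{(2)}$ is closed in $\G \times \G$. A unit $u$ has \emph{trivial isotropy}
if $r(\gamma) = s(\gamma) = u$ forces $\gamma = u$. A groupoid is
\emph{topologically principal} if such units are dense in its unit space.

Let $\Gamma$ be a discrete group with neutral element $e$. A \emph{grading} of
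$\G$ is a continuous homomorphism $c : \G \to \Gamma$. Its fibres $c^{-1}(g)$
are clopen, and $c^{-1}(e)$ is a subgroupoid containing $\G^{(0)}$. A subset of
$\G$ is \emph{homogeneous} if it lies in one fibre.

\subsection{Graded Steinberg algebras}

Throughout, $R$ is a commutative ring with $1 \neq 0$ whose only idempotents are
$0$ and $1$. Every integral domain is such a ring.

For $f : \G \to R$, put $\supp(f) = \{\gamma : f(\gamma) \neq 0\}$. The
\emph{Steinberg algebra} $A_R(\G)$ consists of the locally constant functions
$f : \G \to R$ for which the clopen set $\supp(f)$ is compact. Addition is
pointwise, and $(fh)(\gamma) = \sum_{\alpha\beta = \gamma} f(\alpha)h(\beta)$.
This formula gives
\begin{equation}\label{eq:products}
\supp(fh) \subseteq \supp(f)\supp(h) \qquad\text{and}\qquad 1_K 1_L = 1_{KL}
\end{equation}
for $f, h \in A_R(\G)$ and compact open local bisections $K$ and $L$.

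The \emph{diagonal} $D_\G$ is the subring of functions supported in $\G^{(0)}$.
For $a \in D_\G$ and $f \in A_R(\G)$ we have
$(af)(\gamma) = a(r(\gamma))f(\gamma)$ and
$(fa)(\gamma) = f(\gamma)a(s(\gamma))$. So multiplication in $D_\G$ is
pointwise, $D_\G$ is commutative, and its set of idempotents is
\[
E(D_\G) = \{1_U : U \subseteq \G^{(0)} \text{ is compact and open}\}.
\]
For two such idempotents, the same formulas give
\begin{equation}\label{eq:corner}
1_U f 1_V = 0 \quad\Longleftrightarrow\quad
    (U \times V) \cap (r,s)(\supp(f)) = \emptyset.
\end{equation}

A grading $c$ of $\G$ makes $A_R(\G)$ a graded ring, in which $A_R(\G)_g$
consists of the functions supported in $c^{-1}(g)$. The supports of the
homogeneous elements are exactly the homogeneous compact open sets, so they form
a basis for the topology of $\G$. A ring isomorphism
$\rho : A_R(\G) \to A_R(\Hs)$ is \emph{graded} if it maps each $A_R(\G)_g$ into
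$A_R(\Hs)_g$; its inverse is then graded as well.

\section{Reconstructing the groupoid}\label{sec:main}

This section is devoted to the following theorem. For integral domains $R$ it is
\cite[Theorem~3.1]{ABHS}. The wider class of coefficient rings, which costs us
nothing, is already covered by \cite{Ste19}.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring with $1 \neq 0$ and no idempotents other than $0$
and $1$. Let $\G$ and $\Hs$ be ample Hausdorff groupoids with gradings
$c : \G \to \Gamma$ and $d : \Hs \to \Gamma$ such that $c^{-1}(e)$ and
$d^{-1}(e)$ are topologically principal. The following are equivalent.
\begin{enumerate}
\item\label{it:ring} There is a graded ring isomorphism
    $\rho : A_R(\G) \to A_R(\Hs)$ with $\rho(D_\G) \subseteq D_\Hs$.
\item\label{it:groupoid} There is an isomorphism of topological groupoids
    $\bar\rho : \G \to \Hs$ with $d \circ \bar\rho = c$.
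\end{enumerate}
\end{theorem}

As in \cite{ABHS}, the map $\rho$ need not be $R$-linear, and the groupoids need
not be second countable or have compact unit spaces.

\subsection{Inclusion of supports}

The next lemma is the only point at which we examine isotropy.

\begin{lemma}\label{lem:support}
Let $\G$ be an ample Hausdorff groupoid with a grading $c : \G \to \Gamma$ such
that $c^{-1}(e)$ is topologically principal. Let $g \in \Gamma$ and
$f, h \in A_R(\G)_g$. Then $\supp(f) \subseteq \supp(h)$ if and only if
\[
phq = 0 \;\Longrightarrow\; pfq = 0 \qquad\text{for all } p, q \in E(D_\G).
\]
\end{lemma}
\begin{proof}
The ``only if'' part follows from~\eqref{eq:corner}. For the converse, suppose
that the open set $W = \supp(f) \setminus \supp(h)$ is nonempty. Since $s(W)$ is
open, there is $\gamma \in W$ such that $s(\gamma)$ has trivial isotropy in
$c^{-1}(e)$. No $\eta \in \supp(h)$ has the same range and source as $\gamma$:
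otherwise $\eta^{-1}\gamma$ would be an element of $c^{-1}(e)$ with range and
source $s(\gamma)$, giving $\gamma = \eta \in \supp(h)$. So $(r,s)(\gamma)$ lies
outside the compact, hence closed, set $(r,s)(\supp(h))$. Choose compact open
$U, V \subseteq \G^{(0)}$ such that $U \times V$ contains $(r,s)(\gamma)$ and
misses that set. By~\eqref{eq:corner}, $1_U h 1_V = 0$ and $1_U f 1_V \neq 0$.
\end{proof}

The known fact that $D_\G$ is maximal abelian in $A_R(\G)_e$
\cite[Lemma~2.1]{ABHS} follows at once.

\begin{corollary}\label{cor:masa}
With $\G$ and $c$ as in Lemma~\ref{lem:support}, every $f \in A_R(\G)_e$ that
commutes with $D_\G$ belongs to $D_\G$.
\end{corollary}
\begin{proof}
Let $h = 1_{s(\supp(f))}$, so that $f = fh$. Then $pfq = f(phq)$ for all
$p, q \in E(D_\G)$, so Lemma~\ref{lem:support} gives
$\supp(f) \subseteq \supp(h) \subseteq \G^{(0)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

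\begin{proof}
If (\ref{it:groupoid}) holds, then $\rho(f) = f \circ \bar\rho^{-1}$
satisfies~(\ref{it:ring}). Conversely, let $\rho$ be as in~(\ref{it:ring}).

\emph{Step 1: $\rho$ preserves inclusion of supports.} The ring
$\rho^{-1}(D_\Hs)$ is commutative, contains $D_\G$ and lies in $A_R(\G)_e$, so
it equals $D_\G$ by Corollary~\ref{cor:masa}. Hence our hypotheses are symmetric
in $\rho$ and $\rho^{-1}$, and $\rho(E(D_\G)) = E(D_\Hs)$. Applying
Lemma~\ref{lem:support} to both groupoids gives
\begin{equation}\label{eq:order}
\supp(f) \subseteq \supp(h) \quad\Longleftrightarrow\quad
    \supp(\rho(f)) \subseteq \supp(\rho(h))
\end{equation}
whenever $f, h \in A_R(\G)$ are homogeneous of the same degree.

\emph{Step 2: $\rho$ induces a homeomorphism.} Fix $\gamma \in \G$, and let
$F_\gamma$ be the nonempty set of homogeneous $f \in A_R(\G)$ with
$f(\gamma) \neq 0$. All its members have degree $c(\gamma)$. If
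$f_1, \dots, f_n \in F_\gamma$, then $K = \bigcap_i \supp(f_i)$ is a compact
open set containing $\gamma$. So $\rho(1_K) \neq 0$, and \eqref{eq:order} gives
\[
\emptyset \neq \supp(\rho(1_K)) \subseteq \bigcap_i \supp(\rho(f_i)).
\]
By compactness, we can choose a point
$\bar\rho(\gamma) \in \bigcap_{f \in F_\gamma} \supp(\rho(f))$. This defines a
map $\bar\rho : \G \to \Hs$, and $d \circ \bar\rho = c$ because $\rho$ is
graded. In the same way $\rho^{-1}$ yields a map $\sigma : \Hs \to \G$. By
construction,
\[
\bar\rho(\supp(f)) \subseteq \supp(\rho(f)) \qquad\text{and}\qquad
\sigma(\supp(\rho(f))) \subseteq \supp(f)
\]
for every homogeneous $f \in A_R(\G)$. Thus $\sigma(\bar\rho(\gamma))$ lies in
every basic neighbourhood $\supp(f)$ of $\gamma$, and so equals $\gamma$. By
symmetry, $\bar\rho \circ \sigma$ is the identity too. Therefore $\bar\rho$ is a
bijection, and the two inclusions become
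\begin{equation}\label{eq:supports}
\bar\rho(\supp(f)) = \supp(\rho(f))
    \qquad\text{for all homogeneous } f \in A_R(\G).
\end{equation}
So $\bar\rho$ carries a basis for $\G$ onto a basis for $\Hs$, and is a
homeomorphism.

\emph{Step 3: $\bar\rho$ is multiplicative.} Fix $(\alpha, \beta) \in \G^{(2)}$.
The set
\[
Z = \{(\xi, \eta) \in \Hs^{(2)} : \xi\eta = \bar\rho(\alpha\beta)\}
\]
is closed in $\Hs \times \Hs$. For any homogeneous compact open local bisections
$K \ni \alpha$ and $L \ni \beta$, equations \eqref{eq:products}
and~\eqref{eq:supports} give
\[
\bar\rho(\alpha\beta) \in \supp(\rho(1_{KL}))
    = \supp(\rho(1_K)\rho(1_L))
    \subseteq \bar\rho(K)\bar\rho(L).
\]
That is, $Z$ meets $\bar\rho(K) \times \bar\rho(L)$. These sets form a
neighbourhood base at $(\bar\rho(\alpha), \bar\rho(\beta))$, so this pair
belongs to $Z$: it is composable, with product $\bar\rho(\alpha\beta)$. By
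symmetry $\sigma = \bar\rho^{-1}$ is also a homomorphism, and
(\ref{it:groupoid}) follows.
\end{proof}

\begin{remark}
We record which hypotheses the argument uses, and where it stops.
\begin{itemize}
\item Steps 1--3 use only that $\rho$ is a degree-preserving multiplicative
    bijection between the homogeneous elements of the two algebras, with
    $\rho(D_\G) \subseteq D_\Hs$. That addition can be ignored in reconstruction
    theorems is a theme of \cite{BC}.
\item Some condition on the idempotents of $R$ is unavoidable; see the example
    at the end of \cite[Section~3]{ABHS}. We use ours only to identify
    $E(D_\G)$ and $E(D_\Hs)$.
\item Steinberg \cite{Ste19} showed that the neutral components need only be
    \emph{effective}, meaning that each of their open subsets on which $r = s$
    consists of units. Our proof covers this case after one change, in the
    choice of $\gamma$ in Lemma~\ref{lem:support}. Write $\supp(h)$ as a union
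    of compact open local bisections $B_1, \dots, B_n$, and let
    $W_i = \{\gamma \in W : (r,s)(\gamma) \in (r,s)(B_i)\}$, a closed subset of
    $W$. If $O \subseteq W_i$ is open, then $B_i^{-1}O$ is an open subset of
    $c^{-1}(e)$ on which $r = s$. It therefore consists of units, so
    $O \subseteq B_i \cap W = \emptyset$. Thus the finitely many $W_i$ are
    nowhere dense in $W$, and we can take
    $\gamma \in W \setminus \bigcup_i W_i$.
\item The lemma fails whenever $c^{-1}(e)$ is not effective. For then there is a
    nonempty compact open $K \subseteq c^{-1}(e) \setminus \G^{(0)}$ on which
    $r = s$, and \eqref{eq:corner} does not distinguish $1_K$ from $1_{s(K)}$.
    So our method does not replace those of \cite{CR, Ste19} for such groupoids.
\end{itemize}
\end{remark}

\section{Applications}\label{sec:apps}

We finish by deriving two of the consequences obtained in
\cite[Section~4]{ABHS}.

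\subsection{Topologically principal groupoids}

\begin{corollary}\label{cor:ungraded}
Topologically principal ample Hausdorff groupoids $\G$ and $\Hs$ are isomorphic
if and only if some ring isomorphism $A_R(\G) \to A_R(\Hs)$ maps $D_\G$ into
$D_\Hs$.
\end{corollary}
\begin{proof}
Take $\Gamma = \{e\}$ in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Leavitt path algebras}

We use the following standard facts about a countable directed graph $E$, whose
set of finite paths we denote by $E^*$ (see \cite[Example~3.2]{CS15} and
\cite[Section~2]{BCW}). The graph groupoid $\G_E$ is ample and Hausdorff, and it
is topologically principal if every cycle in $E$ has an exit. There is an
$R$-algebra isomorphism $L_R(E) \cong A_R(\G_E)$ that identifies
$\lsp_R\{s_\mu s_{\mu^*} : \mu \in E^*\}$ with $D_{\G_E}$. There is also an
isomorphism $C^*(E) \cong C^*(\G_E)$ that identifies the diagonal
$\clsp\{s_\mu s_\mu^* : \mu \in E^*\}$ with $C_0(\G_E^{(0)})$.

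\begin{corollary}
Let $E$ and $F$ be countable directed graphs with no cycles without exits. Let
$\pi : L_R(E) \to L_R(F)$ be a ring isomorphism such that
$\pi(s_\mu s_{\mu^*})$ commutes with $s_\eta s_{\eta^*}$ for all $\mu \in E^*$
and $\eta \in F^*$. Then $\G_E \cong \G_F$, and some isomorphism
$C^*(E) \to C^*(F)$ maps diagonal onto diagonal.
\end{corollary}
\begin{proof}
Make the identifications above. Each $\pi(s_\mu s_{\mu^*})$ commutes with
$D_{\G_F}$, so it lies in $D_{\G_F}$ by Corollary~\ref{cor:masa} for the trivial
grading. Hence $\pi^{-1}(D_{\G_F})$ commutes with every $s_\mu s_{\mu^*}$, and
so lies in $D_{\G_E}$ by the same corollary. Now Corollary~\ref{cor:ungraded},
applied to $\pi^{-1}$, gives $\G_F \cong \G_E$. An isomorphism of groupoids
preserves unit spaces, so it induces the required isomorphism of
$C^*$-algebras.
\end{proof}

\end{document}
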